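# Pull-in and finite-time touchdown in the free boundary model for electrostatic MEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free boundary model for an electrostatically actuated clamped plate exhibits the pull-in instability. Above a voltage that does not depend on the initial data, there is no steady state and no global solution. This holds in every dimension, for every aspect ratio, and with or without bending and inertia. For beams, and for smooth convex plates without inertia, we conclude that the plate touches the ground plate in finite time. For membranes, beams and discs we also show that the pull-in voltage converges to that of the small aspect ratio model. The main tool is a local lower bound on the electrostatic force that involves no derivative of the deflection.

## 1. Introduction

### 1.1. The model

Let $D\subset\mathbb R^d$, $d\ge1$, be a bounded domain that is convex or of class $C^{1,1}$. An elastic plate with deflection $u>-1$ is suspended above a ground plate at height $z=-1$. Throughout we write
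$$y=1+z,\qquad h=1+u,\qquad \nabla_\varepsilon=(\varepsilon\nabla_x,\partial_y),\qquad \Delta_\varepsilon=\varepsilon^2\Delta_x+\partial_y^2,$$
where $\varepsilon>0$ is the aspect ratio. The electrostatic potential solves
$$\Delta_\varepsilon\psi=0\ \text{ in }\Omega(u)=\{x\in D,\ 0<y<h(x)\},\qquad \psi=y/h\ \text{ on }\partial\Omega(u).\tag{1}$$
It exerts the force $g(u)(x)=|\nabla_\varepsilon\psi(x,h(x))|^2$, and the plate obeys
$$\gamma^2u_{tt}+u_t+Au=-\lambda g(u)\ \text{ in }D,\qquad u=\beta\,\partial_\nu u=0\ \text{ on }\partial D.\tag{2}$$
Here $A=\beta\Delta^2-\tau\Delta$, with $\beta,\tau,\gamma\ge0$ and $\beta+\tau>0$. The parameter $\lambda>0$ is proportional to the square of the voltage. The initial data are $u(0)=u^0$ and, if $\gamma>0$, $u_t(0)=u^1$.

The model is meant to describe *pull-in*: for large $\lambda$ there should be no steady state, and $\min u(t)$ should reach $-1$ in finite time. See the survey [12].

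### 1.2. Previous results

To my knowledge, the best known results for $\varepsilon>0$ are the following.

**Steady states.** For $d=1$ and $\beta=0$ there are none for large $\lambda$ [8], also when curvature is included [3]. For $d=1$ and $\beta>0$ this is known only for small $\varepsilon$ [9, Theorem 1.7]. For $d=2$, the non-existence result of [11] is restricted to a disc. Hinged plates are treated in [15].

**Finite lifetime.** This is known only for $d=1$ and $\beta=\gamma=0$ [2, 4, 13]. The case $(\gamma,\beta)\ne(0,0)$ is left open in [9]. For $d=2$, Laurençot and Walker write that "whether a finite time singularity may occur for the evolution problem for suitable choices of $\lambda$ and $u^0$ is yet an open problem" [14].

**Touchdown.** For $\beta>0$, a finite-time singularity must be a touchdown if $d=1$ and $\gamma$ is small [9], or if $d=2$ and $\gamma=0$ [14]. For $\beta=0$ this is open. The two groups of dynamical results cover disjoint cases, so they yield no example of touchdown.

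### 1.3. New results

Call $u$ *admissible* if $u\in C^{1,\alpha}(\overline D)$ for some $\alpha\in(0,1)$, $u=0$ on $\partial D$, and $u>-1$. Then (1) has a unique weak solution. It is continuous on $\overline{\Omega(u)}$ and satisfies $0\le\psi\le1$. Over compact subsets of $D$ it is $C^{1,\alpha}$ up to both plates [6, Theorems 8.3, 8.30, Corollary 8.36].

**Theorem 1 (force bound).** *Let $u$ be admissible, and let $Q$ be an open cube of side $\ell$ with $\overline Q\subset D$.*

*(a) Put $k=\varepsilon\pi\sqrt d/\ell$. If $H>0$ and $|Q\cap\{h>H\}|\le8^{-d}|Q|$, then*
$$\int_Qg(u)\,dx\ \ge\ \frac{|Q|}{9\cdot2^d}\,\frac{e^{-2kH}}{H^2}.$$

*(b) For every constant $p\ge0$ and every $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$,*
$$\int_Qg(u)\,dx\ \ge\ \int_Q\chi^2(3p^2-2p^3h)\,dx-\varepsilon^2\int_Q|\nabla\chi|^2dx .$$

Let $V=H^2_0(D)$ if $\beta>0$ and $V=H^1_0(D)$ if $\beta=0$. Put
$$a(u,\varphi)=\int_D(\beta\Delta u\,\Delta\varphi+\tau\nabla u\cdot\nabla\varphi).$$
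A *solution* on $[0,T)$ is a function $u\in C([0,T);V)$ with the following properties:

- each $u(t)$ is admissible, and $g(u)\in L^1_{\rm loc}((0,T);L^1(D))$;
- $u\in C^1([0,T);L^2(D))$ if $\gamma>0$;
- (2), tested with any $\varphi\in V\cap L^\infty(D)$, holds in $\mathcal D'(0,T)$.

This class contains the solutions of (1)–(2) constructed in the papers above. A *steady state* is a time-independent solution.

**Theorem 2 (pull-in).** *There are $C_1,C_2>0$, depending only on $D,\beta,\tau$, such that the following holds for all $\varepsilon>0$, $\gamma\ge0$ and*
$$\lambda\ge\Lambda:=C_1e^{C_2\varepsilon}.$$
*There is no steady state, and every solution on $[0,T)$ satisfies*
$$T\le C\big(\lambda^{-1}+\gamma\lambda^{-1/2}\big).$$
*The constant $C$ depends only on $D,\beta,\tau,\varepsilon$ and an upper bound for $\|u^0\|_{L^1}+\gamma^2\|u^1\|_{L^1}$.*

For small $\varepsilon$ we identify the threshold in two cases:

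- **(M)** $\beta=0$, $\partial D$ is smooth, and $d\le7$.
- **(P)** $\beta>0$ and $D$ is the unit ball in dimension $1$ or $2$.

Let $\lambda_*$ be the largest $\lambda$ for which the small aspect ratio equation $Au=-\lambda(1+u)^{-2}$ has a classical solution $u>-1$ in $V$, radial in case (P). See [5, 10].

**Theorem 3 (the threshold as $\varepsilon\to0$).** *Assume (M) or (P), and let $0<\lambda_1<\lambda_*<\lambda_2$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$:*

*(a) there is a steady state for every $\lambda\in(0,\lambda_1]$;*

*(b) for $\lambda\ge\lambda_2$ and any $\gamma\ge0$, there is no steady state and no global solution, radial or not.*

*In particular, the supremum of the $\lambda$ admitting a steady state tends to $\lambda_*$ as $\varepsilon\to0$.*

For $\beta>0$ and $u^0>-1$, a unique maximal solution on an interval $[0,T_m)$ is known to exist in these cases:

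1. $D=(-1,1)$, $\gamma=0$, and $u^0\in H^4\cap H^2_0$ [9, Theorem 1.1].
2. $D=(-1,1)$, $\gamma>0$, $u^0\in H^5\cap H_0^2$ and $u^1\in H^3\cap H^2_0$ [9, Theorem 1.4].
3. $D\subset\mathbb R^2$ is smooth and convex, $\gamma=0$, and $u^0\in H^s\cap H_0^2$ with $7/3<s<4$ [14, Theorem 2.1].

**Theorem 4 (touchdown).** *In cases 1–3, suppose that $\lambda\ge\Lambda$, or that the hypotheses of Theorem 3(b) hold. Then*
$$T_m<\infty\qquad\text{and}\qquad\lim_{t\to T_m}\ \min_{\overline D}u(t)=-1 .$$

We do not treat the self-stretching term allowed in [11, 14]. For $\beta=0$ we do not decide whether the singularity is a touchdown. We also do not prove that a single threshold separates existence from non-existence at fixed $\varepsilon$.

### 1.4. Method

We start from the idea used by Escher, Laurençot and Walker in [3, Section 5], following [8]. One bounds the field on the plate from below by the comparison principle, independently of any norm of $u$, and then integrates the elastic equation. Their pointwise bound $\psi_y\ge1$ uses convexity of $u$, which is unavailable for clamped plates and for general time-dependent solutions.

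We compare instead with the potential of a box with vertical walls, and obtain an averaged bound for every $u$. The walls contribute nothing to the Rellich identity for vertical translations, which was used on the whole device in [4, 14]. We combine this identity with a logarithmic convexity argument in the spirit of Agmon and Nirenberg [1].

## 2. Proof of Theorem 1

Choose coordinates so that $Q=(0,\ell)^d$. For part (b), let $\chi$ be the given function. For part (a), let $\chi=\prod_i\sin(\pi x_i/\ell)$. In both cases the extension of $\chi$ that is odd and $2\ell$-periodic in each variable is smooth.

### Step 1. Comparison

Let $\omega=\{x\in Q,\ 0<y<h(x)\}$. Let $v\in C(\overline\omega)$ solve $\Delta_\varepsilon v=0$, with $v=\chi$ on $\{y=0\}$ and $v=0$ on the rest of $\partial\omega$. By the maximum principle,
$$0\le v\le1-\psi\le1 .$$
Over $Q$, both $v$ and $1-\psi$ are $C^1$ up to the graph of $h$ and vanish on it. On the graph we therefore have $0\le-v_y\le\psi_y$, $\nabla_xv=-v_y\nabla h$ and $\nabla_x\psi=-\psi_y\nabla h$. Hence
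$$G(x):=(1+\varepsilon^2|\nabla h|^2)\,v_y(x,h(x))^2\le g(u)(x).$$
It suffices to bound $F:=\int_QG\,dx$ from below.

We need to know that $\nabla v$ is bounded, although the bound will not enter the estimates. Reflect $h$ evenly and $v$ oddly across the walls, and continue periodically. By Schwarz reflection and boundary regularity at $y=0$, the extended $v$ is a smooth solution of $\Delta_\varepsilon v=0$ on $\{x\in\mathbb R^d,\ 0\le y<h(x)\}$.

Since $\psi\in C^1(\overline\omega)$, we have $|v|\le C(h(x)-y)$. The extended $h$ is Lipschitz, so $|v|$ is at most a constant times the distance to the graph. The interior gradient estimate now shows that $\nabla v$ is bounded. We extend $v$ by zero above the graph, which gives a Lipschitz function.

### Step 2. Two identities

For $y\ge0$ define
$$N(y)=\int_Qv^2dx,\qquad P(y)=\int_{Q\cap\{h>y\}}v_y^2\,dx,\qquad R(y)=\varepsilon^2\int_{Q\cap\{h>y\}}|\nabla_xv|^2dx .$$
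The function $vv_y$ is continuous, so $N\in C^1([0,\infty))$ and $N'=2\int_Qvv_y\,dx$.

Consider the vector fields
$$Z=\big(2\varepsilon^2v_y\nabla_xv,\ v_y^2-\varepsilon^2|\nabla_xv|^2\big),\qquad W=\big(\varepsilon^2v\nabla_xv,\ vv_y\big).$$
They satisfy $\operatorname{div}Z=0$ and $\operatorname{div}W=|\nabla_\varepsilon v|^2$. Their normal components vanish on the walls, where $v=v_y=0$. On the graph, $W=0$ and $Z\cdot(-\nabla h,1)=G$.

Let $\zeta\in C^1([0,\infty))$. Apply the divergence theorem to $\zeta(y)Z$ and $\zeta(y)W$ on $\{x\in Q,\ 0<y<h(x)-\delta\}$. Letting $\delta\to0$ by dominated convergence gives
$$\int_0^\infty\zeta'(P-R)\,dy=\int_Q\zeta(h)G\,dx-\zeta(0)\big(P(0)-R(0)\big),$$
$$\int_0^\infty\big(2\zeta(P+R)+\zeta'N'\big)\,dy=-\zeta(0)N'(0).$$
Take first $\zeta=1$, and then arbitrary $\zeta$ with $\zeta(0)=0$. The first identity yields
$$P(0)-R(0)=F,\qquad P(y)-R(y)=\int_{Q\cap\{h>y\}}G\,dx\in[0,F]\quad\text{for a.e. }y.\tag{3}$$
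The second yields
$$-N'(0)=2\int_\omega|\nabla_\varepsilon v|^2,\qquad N''=2(P+R)\in L^\infty(0,\infty).\tag{4}$$

### Step 3. Proof of (b)

The Cauchy–Schwarz inequality on vertical segments gives $\int_0^{h}v_y^2\,dy\ge\chi^2/h$. By (4), $-N'(0)\ge2\int_Q\chi^2/h$. Expanding $\int_Q(v_y(x,0)+p\chi)^2dx\ge0$ and using $1/h\ge2p-p^2h$, we get
$$P(0)\ge-pN'(0)-p^2\int_Q\chi^2\ge\int_Q\chi^2(3p^2-2p^3h).$$
By (3), $F=P(0)-\varepsilon^2\int_Q|\nabla\chi|^2$. This proves (b).

### Step 4. A differential inequality

Now let $\chi$ be the product of sines, so that
$$N(0)=2^{-d}|Q|,\qquad R(0)=k^2N(0).$$
The function $N$ is convex and vanishes for large $y$, so it is non-increasing. Let $y_*$ be its first zero, and put $n=\sqrt N$.

On $[0,y_*)$ the function $n$ is locally $W^{2,\infty}$. It satisfies $n'\le0$ and, by Cauchy–Schwarz, $n'^2\le P$. By (3) and (4),
$$nn''+n'^2=P+R\ge2P-F\ge2n'^2-F\quad\text{a.e.}$$
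Consequently
$$\Big(\frac{n'^2-F}{n^2}\Big)'=\frac{2n'}{n^3}\big(nn''-n'^2+F\big)\le0 .$$
At $y=0$ we have $n'^2-F\le P(0)-F=k^2n^2$. Therefore
$$n'^2\le F+k^2n^2\quad\text{on }[0,y_*).\tag{5}$$
In particular $(e^{ky}n)'\ge-\sqrt F\,e^{ky}$, and this holds trivially for $y>y_*$. Integrating over $(0,H)$,
$$n(0)\le e^{kH}\big(n(H)+H\sqrt F\big).\tag{6}$$

### Step 5. Proof of (a)

We claim that
$$n(H)\le\tfrac12n(0)\qquad\text{and}\qquad 2k\,n(H)\le\sqrt F.\tag{7}$$
Since $0\le v\le1$, we have $N(H)\le8^{-d}|Q|=4^{-d}N(0)$. This is the first inequality.

For the second we may assume $H<y_*$. If $w$ is a compactly supported Lipschitz function on $\mathbb R^d$ that vanishes outside a set of measure $m$, then
$$\|w\|_2^2\le m^{1/d}\|w^2\|_{d/(d-1)}\le \frac{m^{1/d}}2\prod_i\|\partial_i(w^2)\|_1^{1/d}\le\frac{m^{1/d}}{\sqrt d}\|w\|_2\|\nabla w\|_2 .$$
The middle step is Gagliardo's inequality, with the sup norm if $d=1$.

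For $y\ge H$, apply this to $v(\cdot,y)|_Q$, extended by zero, with $m=(\ell/8)^d$. It gives $R\ge(64/\pi^2)k^2N\ge5k^2N$. Since $P\ge R$ by (3), we obtain $N''\ge20k^2N$ a.e. on $(H,\infty)$.

As $N'\le0$, the function $N'^2-20k^2N^2$ is non-increasing on $[H,\infty)$. It vanishes for large $y$, so it is non-negative. Thus $n'(H)^2\ge5k^2n(H)^2$. Together with (5), this proves (7).

If $kH\le1/4$, then (7) gives $e^{kH}n(H)\le\frac23n(0)$. If $kH\ge1/4$, it gives $n(H)\le2H\sqrt F$. In both cases (6) implies
$$n(0)\le3He^{kH}\sqrt F,$$
which proves (a). ∎

## 3. Proof of Theorem 2

The first eigenfunction of a clamped plate may change sign, so we need a different test function. For $\tau=0$ and smooth $D$, Schnieders and Sweers [16] constructed positive clamped functions with positive bilaplacian. The next lemma adapts their idea to $A$.

**Lemma 5.** *There are $\varphi\in V\cap C(\overline D)$ and $f\in L^1(D)\cap C(D)$, both positive in $D$, such that $a(u,\varphi)=\int_Duf$ for all $u\in V\cap L^\infty(D)$.*

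*Proof.* If $\beta=0$, take $f=1$ and solve $-\tau\Delta\varphi=1$ in $H^1_0(D)$.

Let $\beta>0$ and $b=\tau/(2\beta)$. Let $\xi\in H_0^1(D)$ solve $-\Delta\xi+b\xi=1$. The strong maximum principle gives $\xi>0$ and $1-b\xi>0$ in $D$.

Moreover $\xi\in H^2(D)\cap W^{1,\infty}(D)$. For $C^{1,1}$ domains this follows from $W^{2,q}$ regularity. For convex domains, $H^2$ regularity is [7, Theorem 3.2.1.2]. Comparison with a quadratic function on a slab containing $D$ gives $\xi\le C\operatorname{dist}(\cdot,\partial D)$, and the interior gradient estimate then bounds $\nabla\xi$.

Set $\varphi=\xi^2$. Both $\varphi$ and $\nabla\varphi=2\xi\nabla\xi$ lie in $H^1_0$, so $\varphi\in H_0^2(D)$. In $D$ we have $(\Delta-2b)\varphi=2|\nabla\xi|^2-2\xi$ and $\nabla\Delta\xi=b\nabla\xi$. Hence
$$f:=A\varphi=\beta\Delta(\Delta-2b)\varphi=\beta\big(4|\nabla^2\xi|^2+4b|\nabla\xi|^2+2(1-b\xi)\big).$$
This function is positive and integrable.

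The identity $a(u,\varphi)=\int uf$ holds for $u\in C_c^\infty(D)$. Every $u\in H^2_0\cap L^\infty$ is the limit, in $H^2$ and a.e., of a uniformly bounded sequence in $C_c^\infty(D)$: cut off near $\partial D$, using Hardy's inequality, and mollify. So the identity extends to such $u$. ∎

For $\varphi\in V\cap L^\infty(D)$ positive in $D$, define the net downward force
$$\mathcal F(u)=a(u,\varphi)+\lambda\int_Dg(u)\varphi .$$

**Lemma 6.** *Let $u$ be a solution on $[0,T)$ with $\mathcal F(u(t))\ge\delta>0$ for all $t$. Put $M=\int(1+u^0)\varphi+\gamma^2|\int u^1\varphi|$. Then*
$$\int_Dh(t)\varphi\le M\quad\text{for all }t,\qquad T\le M/\delta+\gamma\sqrt{2M/\delta}.$$

*Proof.* The positive function $X(t)=\int h(t)\varphi$ satisfies $\gamma^2X''+X'=-\mathcal F(u)\le-\delta$. If $\gamma=0$, then $X(t)\le M-\delta t$.

If $\gamma>0$, then $X'(t)\le X'(0)e^{-t/\gamma^2}-\delta(1-e^{-t/\gamma^2})$. Integrating and using $e^{-r}\ge(2-r)/(2+r)$ for $r\ge0$,
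$$X(t)\le M-\delta\big(t-\gamma^2(1-e^{-t/\gamma^2})\big)\le M-\frac{\delta t^2}{2\gamma^2+t}.$$
Both assertions follow, since $X>0$. ∎

*Proof of Theorem 2.* Take $\varphi,f$ from Lemma 5, and fix a cube $Q$ with $\overline Q\subset D$. Set
$$K=\int_Df,\qquad \varphi_0=\min_{\overline Q}\varphi,\qquad f_0=\min_{\overline Q}f .$$
Let $u\in V$ be admissible, and put $s=\int_Qh$. By Chebyshev's inequality, Theorem 1(a) applies with $H=8^ds/|Q|$. Call the resulting lower bound $\Phi(s)$. It is a positive decreasing function of $s$. Since $a(u,\varphi)=\int_D hf-K$ and $hf>0$,
$$\mathcal F(u)\ge f_0s-K+\lambda\varphi_0\Phi(s).\tag{8}$$

Define
$$\Lambda=\frac{2K}{\varphi_0\,\Phi(2K/f_0)} .$$
This has the form $C_1e^{C_2\varepsilon}$, because $k$ is proportional to $\varepsilon$.

Let $\lambda\ge\Lambda$. If $s\ge2K/f_0$, the first term on the right of (8) is at least $2K$. Otherwise the last term is. So $\mathcal F(u)\ge K$ for **every** admissible $u\in V$. By Lemma 6 there is no global solution, and hence no steady state.

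Lemma 6 also gives $s\le M/\varphi_0$ along any solution. Then (8) yields $\mathcal F\ge\lambda\varphi_0\Phi(M/\varphi_0)-K$. Adding the inequality $\mathcal F\ge K$, we get
$$\mathcal F(u(t))\ge\tfrac12\lambda\varphi_0\Phi(M/\varphi_0).$$
A second application of Lemma 6 gives the bound on $T$. ∎

## 4. Proof of Theorem 3

We use two known facts about $Au=-\lambda(1+u)^{-2}$. For (M) see [5]. For (P) see [10, Theorem 1.1 and Section 2], where all functions are radial.

- **(F1)** There is a continuous branch of classical solutions $u_\lambda>-1$ for $0\le\lambda<\lambda_*$. Along it, the linearization $L_\lambda=A-2\lambda(1+u_\lambda)^{-3}$ has trivial kernel.
- **(F2)** At $\lambda_*$ there is a classical solution $u_*>-1$. With $h_*=1+u_*$, the equation $A\varphi=2\lambda_*h_*^{-3}\varphi$ has a classical solution $\varphi\in V$ that is positive in $D$.

The function $\varphi$ in (F2) is the principal eigenfunction at the turning point. Its use as a test function for $\varepsilon=0$ appears in [10].

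### Proof of (b)

Take $\varphi$ from (F2), and put $f=A\varphi=2\lambda_*h_*^{-3}\varphi$. Then
$$K:=\int_Df=\int_Dh_*f-a(u_*,\varphi)=3\lambda_*\int_D\varphi\,h_*^{-2}.$$
Let $\theta=(\lambda_*/\lambda_2)^{1/3}<1$. Consider finitely many disjoint cubes $Q_j$ with $\overline{Q_j}\subset D$, and functions $\chi_j\in C_c^\infty(Q_j)$ with $0\le\chi_j\le1$. Put
$$\varphi_j=\min_{\overline{Q_j}}\varphi,\qquad p_j=\frac{\theta}{\max_{\overline{Q_j}}h_*},\qquad \Sigma=3\lambda_2\sum_j\varphi_jp_j^2\int\chi_j^2 .$$
As a Riemann sum, $\Sigma$ can be made arbitrarily close to
$$3\lambda_2\theta^2\int_D\varphi\, h_*^{-2}=K/\theta>K.$$
Fix the cubes and cutoffs, independently of $u$ and $\varepsilon$, so that $\Sigma=K+2\delta$ with $\delta>0$.

On $Q_j$ we have $2\lambda_2p_j^3\varphi_j\le f$. For $\lambda\ge\lambda_2$ and every admissible $u\in V$, Theorem 1(b) therefore gives
$$\lambda\int_Dg(u)\varphi\ge\lambda_2\sum_j\varphi_j\int_{Q_j}g(u)\ge\Sigma-\int_Dhf-\varepsilon^2\lambda_2\sum_j\varphi_j\int|\nabla\chi_j|^2 .$$
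Adding $a(u,\varphi)=\int_D hf-K$, we obtain $\mathcal F(u)\ge2\delta-C\varepsilon^2$, with $C$ independent of $u$. For small $\varepsilon$ this is at least $\delta$, and Lemma 6 proves (b). ∎

### Proof of (a)

Fix $q>d+1$.

**Lemma 7.** *Let $u\in W^{2,q}(D)$ be admissible, with $\kappa\le h\le1/\kappa$ and $|\nabla u|,|\Delta u|\le1/\kappa$. If $\varepsilon$ is small in terms of $\kappa$, then*
$$\|g(u)-h^{-2}\|_\infty\le C(\kappa)\varepsilon^2,\qquad 0\le1-\psi\le2(1-y/h).$$

*Proof.* Let $\eta=y/h$ and $B=\eta(1-\eta)\ge0$. We have
$$|\Delta_\varepsilon\eta|=\varepsilon^2\eta\,\Big|\frac{2|\nabla h|^2}{h^2}-\frac{\Delta h}h\Big|\le C_0(\kappa)\varepsilon^2 .$$
Assume that $c:=C_0\varepsilon^2/\kappa^2\le1$. Since $|\nabla_\varepsilon\eta|^2\ge\kappa^2$,
$$\Delta_\varepsilon B=(1-2\eta)\Delta_\varepsilon\eta-2|\nabla_\varepsilon\eta|^2\le-\kappa^2 .$$
So $\eta+cB$ is a supersolution of (1) and $\eta-cB$ is a subsolution. Hence $|\psi-\eta|\le c\,\eta(1-\eta)$, which gives the second assertion.

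It also gives $|\psi_y-1/h|\le c/h$ on the graph. The first assertion follows because $g(u)=(1+\varepsilon^2|\nabla h|^2)\psi_y^2$ there. ∎

Let $Y=L^q(D)$. Let $E=W^{2,q}\cap V$ in case (M) and $E=W^{4,q}\cap V$ in case (P). In case (P), restrict both spaces to radial functions; $g$ preserves radial symmetry by uniqueness in (1).

The operator $A:E\to Y$ is an isomorphism. By (F1) and the Fredholm alternative, so is $L_\lambda$, and $L_\lambda^{-1}$ is bounded uniformly for $\lambda\in[0,\lambda_1]$. All constants below are uniform for such $\lambda$.

For $r$ in the closed convex set $\mathcal B=\{r\in Y:|r|\le\rho\text{ a.e.}\}$, put
$$u=u_\lambda+L_\lambda^{-1}r,\qquad h=1+u,\qquad h_\lambda=1+u_\lambda .$$
For all small $\rho$, these $u$ satisfy the hypotheses of Lemma 7 with one fixed $\kappa$. In case (M), the bound on $\Delta u$ comes from the equation $L_\lambda(u-u_\lambda)=r$.

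The steady state equation $Au=-\lambda g(u)$ is equivalent to $r=S(r)$, where
$$S(r)=-\lambda\big[g(u)-h^{-2}\big]-\lambda\big[h^{-2}-h_\lambda^{-2}+2h_\lambda^{-3}(h-h_\lambda)\big].$$
By Lemma 7 and Taylor's formula, $|S(r)|\le C(\varepsilon^2+\rho^2)$. Choosing first $\rho$ and then $\varepsilon_0$ small, we get $S(\mathcal B)\subset\mathcal B$.

Suppose that $r_i\rightharpoonup r$ in $\mathcal B$. The corresponding $u_i$ converge to $u$ in $C^{1,\alpha}(\overline D)$ for some $\alpha>0$. By the second assertion of Lemma 7 and the maximum principle,
$$|\psi_i-\psi|\le C\|u_i-u\|_\infty\quad\text{on }\Omega(u_i)\cap\Omega(u).$$
Together with the uniform local $C^{1,\alpha}$ estimates up to the graphs [6, Corollary 8.36], this gives $g(u_i)\to g(u)$ pointwise in $D$. By dominated convergence, $S(r_i)\to S(r)$ in $Y$.

Since $\mathcal B$ is weakly sequentially compact, $S$ is continuous and has compact image. Schauder's theorem gives a fixed point. ∎

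## 5. Proof of Theorem 4

Theorems 2 and 3 give $T_m<\infty$. Their proofs also give $\int_D h(t)\varphi\le M$ for a bounded function $\varphi>0$. Put $m(t)=\min_{\overline D}h(t)$, a positive continuous function on $[0,T_m)$.

We use three results of Laurençot and Walker.

- **(R1)** In cases 1 and 3, $T_m<\infty$ implies $\liminf_{t\to T_m}m(t)=0$. See [9, Theorem 1.1(ii)] and [14, Theorem 2.2].
- **(R2)** In case 2, if $T_m<\infty$ and $\inf m>0$, then $(u,u_t)$ is unbounded in $H^{2+\sigma}\times H^\sigma$ for some $\sigma\in(0,1/2)$. See [9, (1.8)].
- **(R3)** In all three cases the energy inequality holds; see [9, Propositions 1.3, 1.6] and [14, Section 3.2]. It implies
$$\tfrac12a(u(t),u(t))+\int_0^t\|u_t\|_2^2\le C+\lambda\int_{\Omega(u(t))}|\nabla_\varepsilon\psi|^2 .$$

**Step 1. Bounds at times when the gap is open.** Dirichlet's principle, with competitor $y/h$, gives
$$\int_{\Omega(u)}|\nabla_\varepsilon\psi|^2\le\int_D\frac{1+\varepsilon^2|\nabla u|^2}{h}.$$
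The norm $\int_D|u|\varphi$ is bounded on $[0,T_m)$. By Ehrling's lemma, for every $\delta>0$ we have $\|\nabla u(t)\|_2^2\le\delta\|\Delta u(t)\|_2^2+C_\delta$. So (R3) yields, for every $\kappa>0$,
$$\|u(t)\|_{H^2}^2+\int_0^t\|u_t\|_2^2\le C_\kappa\qquad\text{whenever }m(t)\ge\kappa.\tag{9}$$

**Step 2. We have $\liminf_{t\to T_m}m(t)=0$.** By (R1), only case 2 remains. Suppose that $m\ge\kappa>0$ on $[0,T_m)$. By (9), $u(t)$ is bounded in $H_0^2(-1,1)\subset C^{1,1/2}([-1,1])$.

The function $\psi-y$ vanishes on the walls and on the ground plate, and it equals $-u$ on the graph. Reflect it oddly across $x=\pm1$. Because $u=u_x=0$ at $\pm1$, both the even extension of $h$ and the odd extension of $u$ are bounded in $C^{1,1/2}(\mathbb R)$.

The Schauder estimate [6, Corollary 8.36] therefore bounds $\psi$ in $C^{1,1/2}(\overline{\Omega(u)})$, including at the corners. So $g(u(t))$ is bounded in $C^{1/2}([-1,1])$, and hence in $H^\sigma$ for every $\sigma<1/2$.

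For $0<\sigma<1/2$, the self-adjoint clamped operator $A$ satisfies
$$\operatorname{dom}A^{\sigma/4}=H^\sigma,\qquad \operatorname{dom}A^{(2+\sigma)/4}=H^{2+\sigma}\cap H^2_0 .$$
Regard (2) as a linear equation with a given right-hand side. The energy estimate in these spaces gives
$$\|u(t)\|_{H^{2+\sigma}}+\|u_t(t)\|_{H^\sigma}\le C+C\int_0^t\|g(u)\|_{H^\sigma}\le C'\quad\text{on }[0,T_m).$$
This contradicts (R2).

**Step 3. The limit exists.** Suppose that $\limsup_{t\to T_m}m(t)>2\kappa>0$. By Step 2 and continuity, there are $s_i,t_i\to T_m$ with $m(s_i)=\kappa$ and $m(t_i)=2\kappa$.

By (9), the differences $u(t_i)-u(s_i)$ are bounded in $H^2$ and are $O(|t_i-s_i|^{1/2})$ in $L^2$. Since $d\le2$, the space $H^2(D)$ embeds compactly in $C(\overline D)$, so these differences tend to zero uniformly. This contradicts $m(t_i)-m(s_i)=\kappa$. Hence $m(t)\to0$ as $t\to T_m$. ∎
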